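\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\el}{\mathfrak l}
\newcommand{\te}{\mathfrak t}
\newcommand{\un}{\mathfrak u}
\newcommand{\de}{\mathfrak d}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title{A short proof of the meander formula for the index of seaweeds in type D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panyushev and Yakimova expressed the index of a seaweed subalgebra of $\so_{2n}$ through the cycles and segments of a meander graph, with a correction term $\epsilon\in\{0,\pm1\}$. Earlier proofs rest on inductive reductions of seaweeds or on the Tauvel--Yu--Joseph index formula. We give a short proof that assumes neither and uses only textbook Lie theory. Its main step is a brief new proof of the Tauvel--Yu--Joseph formula itself, for all reductive Lie algebras.
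\end{abstract}

\maketitle

\section{The theorem}\label{s:statement}

We work over $\CC$. The \emph{index} $\ind\q$ of a Lie algebra $\q$ is the least corank of the forms $(x,y)\mapsto\lambda([x,y])$ with $\lambda\in\q^*$.

Let $\g$ be reductive, with Cartan subalgebra $\te$, simple roots $\Pi$ and root vectors $e_\alpha$. For $S\subset\Pi$, let $\Delta_S=\Delta_S^+\sqcup\Delta_S^-$ be the root system with base $S$, and let $w_S$ be the longest element of its Weyl group. Let $\el_S=\un_S^-\oplus\te\oplus\un_S^+$ be the corresponding Levi subalgebra, and put $\p_S^\pm=\el_S+\un_\Pi^\pm$. The \emph{standard seaweeds} are the subalgebras
\[
\q(S,T)=\p_S^+\cap\p_T^-=\un_S^-\oplus\te\oplus\un_T^+\qquad(S,T\subset\Pi).
\]

\subsection*{Type D}
Realise $\so_{2n}$, $n\ge2$, by the matrices that are skew-symmetric about the antidiagonal. Put $\sigma(i)=2n+1-i$. Then
\[
\te=\{h\in\CC^{2n}: h_{\sigma(i)}=-h_i\},\qquad
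\alpha_i(h)=h_i-h_{i+1}\ \ (i<n),\qquad \alpha_n(h)=h_{n-1}+h_n .
\]
Permutations of $\{1,\dots,2n\}$ that commute with $\sigma$ act on $\te$. One of them is the transposition $\tau=(n\ \ n{+}1)$. Conjugation by its matrix is an automorphism of $\so_{2n}$ that interchanges $\alpha_{n-1}$ and $\alpha_n$ and fixes the other simple roots. Hence $\q(\tau S,\tau T)\cong\q(S,T)$ and $w_{\tau S}=\tau w_S\tau$.

Call $S$ \emph{admissible} unless $\alpha_n\in S$ and $\alpha_{n-1}\notin S$. For admissible $S$, the algebra
$\el_S\cong\gl_{a_1}\oplus\dots\oplus\gl_{a_k}\oplus\so_{2m}$ is block diagonal, with blocks of sizes
\[
a_1,\dots,a_k,\ 2m,\ a_k,\dots,a_1 .
\]
Here $m=m_S$ is $0$ if $\alpha_n\notin S$, and is at least $2$ otherwise. Let $A_S$ be the permutation of $\{1,\dots,2n\}$ that reverses each block.

Let $A,B$ be involutions of $\{1,\dots,2n\}$ that commute with $\sigma$; we allow the identity. The graph $\Gamma(A,B)$ has vertices $1,\dots,2n$, a \emph{lower arc} for each $2$-cycle of $A$, and an \emph{upper arc} for each $2$-cycle of $B$. Its components are \emph{cycles}, possibly of length two, and \emph{segments}, possibly single vertices. The permutation $\sigma$ acts on the graph, and ``stable'' will always mean $\sigma$-stable. An arc is \emph{central} if it joins a vertex $\le n$ to a vertex $>n$.

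The seaweed $\q(S,T)$ \emph{has a crossing} if one of $\alpha_{n-1},\alpha_n$ lies in $S\setminus T$ and the other in $T\setminus S$. Its \emph{meander graph} $\Gamma$ is defined as follows \cite[\S3]{PYD}.
\begin{itemize}
\item \emph{No crossing.} After applying $\tau$ to both sets if necessary, $S$ and $T$ are admissible. Put $\Gamma=\Gamma(A_S,A_T)$. This graph has $m_S$ lower and $m_T$ upper central arcs, all stable.
\item \emph{Crossing.} After applying $\tau$ to both sets if necessary, $\tau S$ and $T$ contain $\alpha_{n-1}$ but not $\alpha_n$. Put $\Gamma=\Gamma(\tau A_{\tau S}\tau,A_T)$. In other words, the lower arcs of $\Gamma(A_{\tau S},A_T)$ that end at $n$ and $n+1$ exchange these endpoints. The two resulting arcs are the only central arcs, and $\sigma$ interchanges them.
\end{itemize}
In the second case, \cite{PYD} sometimes makes the exchange on the upper side instead. This only relabels the vertices by $\tau$, and affects nothing below.

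\begin{thm}[Panyushev--Yakimova {\cite[Theorem 4.1]{PYD}}]\label{t:D}
Let $\q=\q(S,T)\subset\so_{2n}$ have meander graph $\Gamma$. Then
\[
\ind\q=N(\Gamma)+\epsilon,\qquad\text{where}\quad
N(\Gamma)=\#\{\text{cycles}\}+\tfrac12\#\{\text{non-stable segments}\}
\]
and $\epsilon$ is given by the following rules.
\begin{enumerate}
\item Suppose that $\q$ has no crossing, and assume by symmetry that $m_T\ge m_S$. Then
\begin{itemize}
\item $\epsilon=0$ if $m_T-m_S$ is even;
\item $\epsilon=1$ if $m_T$ is odd, $m_S=0$, and the arc joining $n$ and $n+1$ lies in a segment;
\item $\epsilon=-1$ in the remaining cases.
\end{itemize}
\item Suppose that $\q$ has a crossing. Then either the two central arcs lie in one cycle and $\epsilon=-1$, or they lie in two different segments and $\epsilon=0$.
\end{enumerate}
\end{thm}

\section{Earlier proofs and what is new}

For linear maps $A,B$ of $\te$, write
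\[
\delta(A,B)=\dim\{h\in\te: Ah=Bh\}.
\]
We shall prove the following statement and deduce Theorem~\ref{t:D} from it.

\begin{thm}[Tauvel--Yu, Joseph]\label{t:W}
For every reductive $\g$ and all $S,T\subset\Pi$, we have $\ind\q(S,T)=\delta(w_S,w_T)$.
\end{thm}

This is the Tauvel--Yu--Joseph formula; its usual form is the right side of \eqref{e:tyj} below. Tauvel and Yu \cite{TY} conjectured it and proved the upper bound, by analysing the monomials in an exterior power of a two-form. Joseph \cite[\S8]{J06} proved equality as part of his study of the semi-invariants of seaweeds.

Meander formulas are due to Dergachev and Kirillov \cite{DK} in type A; for types B and C see \cite{CHM,PYC}. The proof of Theorem~\ref{t:D} in \cite{PYD} starts from Panyushev's inductive formulas \cite{P}, extends them to seaweeds with crossing, and follows the graph through the reduction. Its base cases use Ra\"{\i}s' formula for semidirect products and Theorem~\ref{t:W} for parabolics (or, alternatively, formulas of Dvorsky). Cameron, Coll and Hyatt \cite{CCH} gave another form of the type D formula. More recently, Yakimova \cite{Y} explained that meander formulas can be justified from Theorem~\ref{t:W}. That route avoids the reductions, but it leaves the Lie-theoretic difficulty inside \cite{TY} and \cite{J06}.

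\emph{What is new here is a short proof of Theorem~\ref{t:D} that assumes no result about the index.} It has two parts.
\begin{itemize}
\item Section~\ref{s:W} is the main contribution. We embed the seaweed isotropically in $\el_S\oplus\el_T$ and degenerate it there. Both inequalities of Theorem~\ref{t:W} then follow from semicontinuity of matrix rank. No semi-invariants, reductions of seaweeds or classification are used.
\item Section~\ref{s:D} counts the orbits of one permutation. In each case, $\epsilon$ comes from a single component of the graph.
\end{itemize}

Several ideas are borrowed. Lemma~\ref{l:cascade} is Kostant's cascade (see \cite{J77}), and the functional used for the upper bound is that of \cite{TY}. The embedding is suggested by the theory of Lagrangian subalgebras (see \cite{EL}), and by the appearance of $\dim\ker(uv^{-1}-1)$ as the codimension of symplectic leaves in double Bruhat cells (see \cite{KZ}). Passing from functions on a group to their lowest-order terms is also a theme of \cite{FJ,J06}. The permutation attached to a meander is standard (see, e.g., \cite{CCH}). No result of these papers is needed below.

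\section{Proof of Theorem \ref{t:W}}\label{s:W}

Put $\q=\q(S,T)$ and $\delta=\delta(w_S,w_T)$. Fix a nondegenerate invariant symmetric form $\kappa$ on $\g$, and use it to identify $\te^*$ with $\te$. Let $E_S$ be the $(-1)$-eigenspace of the involution $w_S$, so that $E_S^\perp$ is its fixed space.

If $w_Sh=w_Th=h'$, then both involutions negate $h-h'$ and fix $h+h'$. Hence $\ker(w_S-w_T)=(E_S\cap E_T)\oplus(E_S+E_T)^\perp$, and
\begin{equation}\label{e:tyj}
\delta=\dim\te+\dim E_S+\dim E_T-2\dim(E_S+E_T).
\end{equation}

\begin{lm}\label{l:cascade}
There are a set $K_S\subset\Delta_S^+$ of pairwise orthogonal roots and a partition of $\Delta_S^+\setminus K_S$ into pairs such that:
\begin{enumerate}
\item[(a)] for $\alpha,\gamma\in\Delta_S^+$, we have $\alpha+\gamma\in K_S$ if and only if $\{\alpha,\gamma\}$ is one of the pairs;
\item[(b)] $w_S=\prod_{\beta\in K_S}s_\beta$, and so $K_S$ is a basis of $E_S$.
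\end{enumerate}
\end{lm}

\begin{proof}
We use induction on $|S|$, the empty case being trivial. Let $\theta$ be the highest root of an irreducible component of $\Delta_S$, and put $\deg\alpha=\alpha(\theta^\vee)$. Then $\deg\theta=2$, and every other root in $\Delta_S^+$ has degree $0$ or $1$ \cite[VI.1.8, Prop.~25]{B}. So the roots of degree $0$ form $\Delta_{S'}$ for a proper subset $S'$ of $S$.

Put $K_S=K_{S'}\cup\{\theta\}$. Keep the pairs for $S'$, and pair each root $\alpha$ of degree $1$ with $\theta-\alpha=-s_\theta\alpha$. This is a root of degree $1$, and it differs from $\alpha$ because $2\alpha$ is not a root. Two positive roots with sum in $K_{S'}$ both have degree $0$, and two with sum $\theta$ both have degree $1$. This gives (a).

The element $s_\theta w_{S'}$ negates degrees and agrees with $w_{S'}$ on $\Delta_{S'}$. It therefore sends $\Delta_S^+$ to $\Delta_S^-$, so it equals $w_S$. This gives (b).
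\end{proof}

\subsection*{The degeneration}
Give $\de=\el_S\oplus\el_T$ the nondegenerate invariant form
\[
\langle(x,y),(x',y')\rangle=\kappa(x,x')-\kappa(y,y').
\]
Let $\pi_S\colon\g\to\el_S$ be the projection along the remaining root spaces. Its restriction to $\p_S^+$ preserves the bracket and $\kappa$, since its kernel there is an ideal orthogonal to $\p_S^+$. The same holds for $\pi_T$ on $\p_T^-$. For $z\ne0$, let $\varphi_z$ be the automorphism of $\el_S$ that fixes $\te$ pointwise and multiplies $e_\alpha$ by $z^{\hgt\alpha}$, where $\hgt$ is the height. It also preserves $\kappa$. Thus
\[
x\longmapsto(\varphi_z\pi_Sx,\ \pi_Tx)
\]
is an isomorphism of $\q$ onto a subalgebra $\q_z\subset\de$ with $\langle\q_z,\q_z\rangle=0$.

A basis of $\q_z$ consists of the vectors $(h,h)$, with $h$ in a basis of $\te$, and the vectors
\[
x_\alpha=(e_\alpha,\ z^{-\hgt\alpha}\pi_Te_\alpha)\quad(\alpha\in\Delta_S^-),\qquad
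x_\alpha=(z^{\hgt\alpha}\pi_Se_\alpha,\ e_\alpha)\quad(\alpha\in\Delta_T^+).
\]
All the exponents are positive. So, as $z\to0$, this basis tends to a basis of
\[
\q_0=\{(h,h):h\in\te\}\oplus(\un_S^-\oplus\un_T^+).
\]

\subsection*{The inequality $\ind\q\le\delta$}
Let $\lambda\in\de^*$ equal $1$ on $(e_{-\beta},0)$ for $\beta\in K_S$ and on $(0,e_\beta)$ for $\beta\in K_T$. Let it vanish on $\te\oplus\te$ and on the other root vectors of $\de$. Put $K=(-K_S)\sqcup K_T$, and consider the form $\omega(x,y)=\lambda([x,y])$ on $\q_0$.

The two summands of $\de$ commute. Hence, at $z=0$, Lemma~\ref{l:cascade}(a) shows that $\omega(x_\alpha,x_\gamma)\ne0$ exactly when $\{-\alpha,-\gamma\}$ is a pair for $S$ or $\{\alpha,\gamma\}$ is a pair for $T$. Moreover, $\omega((h,h),x_\alpha)$ equals $\alpha(h)$ if $\alpha\in K$, and $0$ otherwise. So $\omega$ is the orthogonal sum of nondegenerate planes, one for each pair, and a form on $\te\oplus\CC^K$ with matrix
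\[
\begin{pmatrix}0&M\\-M^{\mathsf t}&0\end{pmatrix},
\]
where the columns of $M$ are the roots in $K$. By Lemma~\ref{l:cascade}(b), we have $|K|=\dim E_S+\dim E_T$, and $M$ has rank $\dim(E_S+E_T)$. By \eqref{e:tyj}, $\omega$ has corank $\delta$.

A nonzero minor stays nonzero under a small perturbation. So for small $z\neq0$, the form $\lambda([x,y])$ has corank at most $\delta$ on $\q_z\cong\q$.

\subsection*{The inequality $\ind\q\ge\delta$}
Let $D$ be a connected complex reductive group with Lie algebra $\de$, and let $\dot w\in D$ represent $(w_S,w_T)$. Since $\Ad_{\dot w}$ maps $\un_S^-\oplus\un_T^+$ onto $\un_S^+\oplus\un_T^-$, the equality
\begin{equation}\label{e:span}
\q_z+(\te\oplus\te)+\Ad_{\dot w}\q_z=\de
\end{equation}
holds for $z=0$, and hence for all small $z$. Fix such a $z\ne0$. For $g\in D$, define a bilinear form on $\q_z$ by
\[
\Omega_g(x,y)=\langle\Ad_gx,\ y\rangle .
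\]
We claim that
\begin{equation}\label{e:claim}
\corank\Omega_g\ge\delta\qquad\text{for all }g\in D.
\end{equation}

First let $g=\exp(u)\dot w$ with $u\in\te\oplus\te$. If $w_Sh=w_Th$, then $\Ad_g(h,h)=(w_Sh,w_Th)$ lies in $\q_z$. As $\q_z$ is isotropic, $(h,h)$ is in the left kernel of $\Omega_g$. So \eqref{e:claim} holds for these $g$.

Next, for $a,b\in\q_z$, the operators $\Ad_{\exp(a)}$ and $\Ad_{\exp(b)}$ preserve both $\q_z$ and $\langle\ ,\ \rangle$. So \eqref{e:claim} also holds for all elements
\[
g=\exp(a)\exp(u)\,\dot w\exp(b).
\]
By \eqref{e:span}, the map $(a,u,b)\mapsto g$ has surjective differential at the origin, so its image contains a nonempty open subset of $D$. Condition \eqref{e:claim} is the vanishing of certain minors of $\Omega_g$, and these are holomorphic functions on the connected manifold $D$. They vanish on an open set, hence everywhere. This proves the claim.

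Finally, every linear functional on $\q_z$ is the restriction of $\langle v,\cdot\rangle$ for some $v\in\de$. Since $\langle x,y\rangle=0$ for $x,y\in\q_z$, we have
\[
\lim_{s\to0}\frac1s\,\Omega_{\exp(sv)}(x,y)=\langle[v,x],y\rangle=\langle v,[x,y]\rangle .
\]
A limit of forms of corank at least $\delta$ has corank at least $\delta$. Therefore $\ind\q=\ind\q_z\ge\delta$, and Theorem~\ref{t:W} is proved. \qed

\section{Proof of Theorem \ref{t:D}}\label{s:D}

We return to $\g=\so_{2n}$.

\begin{lm}\label{l:count}
Let $A,B$ be involutions of $\{1,\dots,2n\}$ that commute with $\sigma$. Let $r$ be the number of stable cycles of $\Gamma(A,B)$ that contain no stable arc. Then
\[
\delta(A,B)=N(\Gamma(A,B))-r .
\]
If all central arcs are stable, then $r=0$.
\end{lm}

\begin{proof}
We have $Ah=Bh$ if and only if $h$ is constant on the orbits of $AB$. As $h_{\sigma(i)}=-h_i$, it follows that $\delta(A,B)$ is half the number of non-stable orbits of $AB$.

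The components of the graph are the orbits of the group $\langle A,B\rangle$, in which $\langle AB\rangle$ has index at most two. A segment has a vertex fixed by $A$ or $B$, so it is a single orbit of $AB$. It contributes $\frac12$ if it is non-stable, and $0$ otherwise.

Along a cycle, lower and upper arcs alternate. So the cycle splits into two orbits of $AB$, each consisting of every second vertex. If the cycle is non-stable, so are both orbits, and it contributes $1$. If it contains a stable arc $\{i,\sigma(i)\}$, then $\sigma$ interchanges the two orbits, and it again contributes $1$. In the remaining case, $\sigma$ acts on the cycle and fixes no vertex or arc, so it acts as a rotation. It rotates by an even number of steps, because it sends lower arcs to lower arcs. Both orbits are then stable, and the cycle contributes $0$.

The last assertion holds because every stable component contains a central arc.
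\end{proof}

The longest Weyl group element of $\gl_a$ reverses the coordinates. That of $\so_{2m}$ negates all $m$ coordinates if $m$ is even, and all but the last if $m$ is odd \cite[Planches I, IV]{B}. Thus
\begin{equation}\label{e:w}
w_S=A_S\,\tau^{m_S}\qquad\text{for admissible }S.
\end{equation}

\subsection*{No crossing}
By Theorem~\ref{t:W}, formula \eqref{e:w} and the substitution $h\mapsto\tau^{m_S}h$,
\[
\ind\q=\delta(A_S,\ A_T\,\tau^{m_T-m_S}).
\]
All central arcs of $\Gamma$ are stable. So if $m_T-m_S$ is even, Lemma~\ref{l:count} gives $\ind\q=N(\Gamma)$.

Let $m_T-m_S$ be odd. Then $m_T>0$, so $\Gamma$ has an upper arc $e=\{n,n+1\}$. The permutation $A_T\tau$ is the involution obtained from $A_T$ by deleting this $2$-cycle. Lemma~\ref{l:count} therefore gives $\ind\q=N(\Gamma-e)$. The component of $\Gamma$ containing $e$ is stable, and there are two possibilities.
\begin{itemize}
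\item It is a cycle. Deleting $e$ turns it into one stable segment, so $\epsilon=-1$.
\item It is a segment. Deleting $e$ turns it into two segments interchanged by $\sigma$, so $\epsilon=1$. Here $m_S=0$, since a lower arc $\{n,n+1\}$ would form a cycle with $e$. Hence $m_T$ is odd.
\end{itemize}
This proves (1).

\subsection*{Crossing}
Here $m_{\tau S}=m_T=0$, so \eqref{e:w} gives $w_S=\tau A_{\tau S}\tau$ and $w_T=A_T$. Thus $\Gamma=\Gamma(w_S,w_T)$, and Theorem~\ref{t:W} and Lemma~\ref{l:count} give $\ind\q=N(\Gamma)-r$.

The two central arcs are interchanged by $\sigma$. So no arc is stable, and a component is stable exactly when it contains both central arcs.
\begin{itemize}
\item Suppose they lie in one component. It is a cycle, because an automorphism of a segment fixes its middle vertex or arc. So $r=1$ and $\epsilon=-1$.
\item Suppose they lie in different components. Both are segments, because a cycle has an even number of central arcs. So $r=0$ and $\epsilon=0$.
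\end{itemize}
This proves (2), and Theorem~\ref{t:D}. \qed

\begin{rmk}
The other classical types follow in the same way, since there $w_S$ and $w_T$ are exactly the block reversals. In type C, and in type B after the middle vertex is dropped, Lemma~\ref{l:count} gives $\ind\q=N(\Gamma)$, as in \cite{PYC}. For $\gl_n$ we have $\te=\CC^n$, so every orbit of $w_Sw_T$ counts once. This gives $\ind\q=2\,\#\{\text{cycles}\}+\#\{\text{segments}\}$, as in \cite{DK}.
\end{rmk}

\end{document}
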